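\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[On the singular locus of Fano foliations]{On the singular locus of Fano foliations on varieties with mild singularities}
\author{Claude}
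\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sF$ be a foliation of rank $r$ and algebraic rank $r^a$ on a klt projective variety $X$, with $-K_\sF$ nef and big. We prove that the locus where $X$ or $\sF$ is singular has dimension at least $\min\{r^a,r-1\}$. In particular, a $\bQ$-Fano foliation with isolated singularities has rank $1$. No assumption is made on the type of the singularities of $\sF$, and its leaves may be transcendental. The proof rests on a vanishing theorem for the degree of a leafwise flat line bundle on a covering family of tangent curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A $\bQ$-Fano foliation on a normal projective variety $X$ is a foliation $\sF\subsetneq T_X$ such that $-K_\sF$ is $\bQ$-Cartier and ample. Positivity of $-K_\sF$ forces singularities. We measure them by the set
$$S=S(X,\sF)$$
of points at which either $X$ is singular or $\sF$ is not a subbundle of $T_X$. For the foliation of rank $r$ given by a linear projection $\bP^n\dashrightarrow\bP^{n-r}$ we have $\dim S=r-1$, and one expects this to be the smallest possible value when $X$ is klt.

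Araujo and Druel proved this for foliations of codimension $1$ \cite[Theorem 1.5]{AD14}. In higher codimension, Druel showed that $S\ne\emptyset$ when $X$ is smooth and $-K_\sF$ is nef and big \cite{Dru17}. If $\sF$ is $\bQ$-Fano, algebraically integrable and log canonical along a general leaf, then its general leaves have a common point \cite[Proposition 3.14]{AD16}. For related results on smooth varieties, see \cite{EK03} and \cite{DPPT26}.

On a singular variety, a foliation of large rank may have a single singular point. This happens even for $\bQ$-Fano foliations on log canonical varieties (Example~\ref{ex:lc}). Our main result excludes it on klt varieties. The \emph{algebraic rank} $r^a$ of $\sF$ is the largest rank of an algebraically integrable subfoliation.

\begin{thm}\label{thm:main}
Let $X$ be a klt projective variety, and $\sF\subsetneq T_X$ a foliation of rank $r$ such that $-K_\sF$ is $\bQ$-Cartier, nef and big. Then $r^a\ge1$ and
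$$\dim S\ \ge\ \min\{r^a,\,r-1\}.$$
\end{thm}

The index $i_\sF$ of a $\bQ$-Fano foliation is the largest rational number $i$ for which $-K_\sF$ is $\bQ$-linearly equivalent to $i$ times a Cartier divisor. Del Pezzo foliations are those with $r\ge2$ and $i_\sF=r-1$.

\begin{cor}\label{cor:main}
Let $X$ and $\sF$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If $S$ is finite, then $r=1$.
\item The optimal bound $\dim S\ge r-1$ holds whenever $r^a\ge r-1$. This covers algebraically integrable foliations and foliations of rank $2$. If $X$ is $\bQ$-factorial, it also covers all $\bQ$-Fano foliations with $i_\sF>r-2$, and hence all del Pezzo foliations.
\end{enumerate}
\end{cor}

We fall short of the expected bound $r-1$ when $r^a\le r-2$. The last paragraph of Section~\ref{sec:basic} explains where the method stops.

The proof compares two properties of the restriction of the normal class $K_\sF-K_X$ to an algebraic leaf. The first two assertions below require no positivity.

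\begin{thm}\label{thm:gamma}
Let $X$ be a klt projective variety, and $\sF\subsetneq T_X$ a foliation of rank $r$ with $K_\sF$ $\bQ$-Cartier. Let $\sG\subset\sF$ be an algebraically integrable subfoliation of rank $a\ge1$, and $\Lambda\to X$ the normalization of the closure of a general leaf of $\sG$.
\begin{enumerate}
\item There is an effective $\bQ$-Cartier $\bQ$-divisor $\Gamma\sim_\bQ(K_\sF-K_X)_{|\Lambda}$ whose support is mapped into $S$.
\item If $\Gamma\ne0$, then $\dim S\ge\min\{a,r-1\}$.
\item Suppose that $-K_\sF$ is nef and big. If $\sG$ has maximal rank among algebraically integrable subfoliations of $\sF$, or among those with rationally connected general leaves, then $\Gamma\ne0$.
\end{enumerate}
\end{thm}

Assertion (1) comes from the extension theorem for differential forms \cite{GKKP11}, and (3) adapts the positivity argument of \cite{Dru17}. Together they give $\dim S\ge a-1$, which is no restriction on isolated singularities when $a=1$. The main new point is the case $a<r$ of (2). It follows from Theorem~\ref{thm:basic}, where we degenerate the algebraic leaves until the normal class becomes, up to sign, nef and big on a parameter space, and then apply Bott's vanishing theorem.

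Write $r^{rc}$ for the largest rank of an algebraically integrable subfoliation of $\sF$ with rationally connected general leaves. The first part of the next statement is \cite[Theorem 1.4]{AD14} when $-K_\sF$ is ample.

\begin{cor}\label{cor:mrc}
Let $X$ and $\sF$ be as in Theorem~\ref{thm:main}, and let $R$ be the base of the maximal rationally connected fibration of a resolution of $X$. Then $K_X-K_\sF$ is not pseudo-effective, and
$$\dim S\ge r^{rc}-1+\dim R.$$
\end{cor}

\medskip

Section~\ref{sec:leaves} fixes a model for the family of algebraic leaves and recalls the results we use.

In Section~\ref{sec:gamma} we construct $\Gamma$ and prove assertions (1) and (3) of Theorem~\ref{thm:gamma}.

Section~\ref{sec:basic} contains the vanishing theorem for tangent curves, and the proof of assertion (2).

In Section~\ref{sec:end} we deduce the other statements and give examples.

\medskip

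\noindent{\bf Notation and conventions.}
The ground field is $\bC$, and varieties are irreducible. We follow \cite{KM98} for singularities of pairs. In particular, if $X$ is klt then $K_X$ is $\bQ$-Cartier. We set $n=\dim X$ and $q=n-r\ge1$. A leaf is called rationally connected if a resolution of its closure is.

\section{Foliations and their algebraic leaves}\label{sec:leaves}

A \emph{foliation} on a normal variety $X$ is a saturated subsheaf $\sF\subset T_X$ closed under the Lie bracket. Its canonical class is defined by $\sO_X(-K_\sF)\simeq\det(\sF)$. If $\pi:Y\to X$ is birational, $\sF_Y$ denotes the induced foliation on $Y$.

\begin{say}[A model for the family of leaves]\label{say:model}
Let $X$ be normal and projective, and let $\sG\subset\sF$ be algebraically integrable of rank $a\ge1$. By flattening and resolution, there are projective manifolds $Y$ and $W$, a log resolution $\pi:Y\to X$, and a surjective morphism with connected fibers $p:Y\to W$ inducing $\sG_Y$, with the following property: every prime divisor of $Y$ whose image in $W$ has codimension at least $2$ is $\pi$-exceptional.

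By \cite[Lemma 6.7]{AD13}, $\sF_Y$ is the pullback of a foliation $\sH$ of codimension $q$ on $W$. If $a=r$, then $\sH=0$ and $K_\sH=0$. For general $w\in W$, the fiber $Y_w$ has a birational morphism $\mu:Y_w\to\Lambda$ onto the normalization of the closure of a leaf of $\sG$.
\end{say}

\begin{thm}[{\cite[Theorem 1.4]{GKKP11}}]\label{thm:gkkp}
A regular $q$-form on the smooth locus of a klt variety extends to a regular $q$-form on any resolution.
\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 3.4]{CP19}, see also \cite[Section 4]{Dru17}}]\label{thm:cp}\
\begin{enumerate}
\item A foliation on a projective manifold whose canonical class is not pseudo-effective contains a nonzero algebraically integrable subfoliation with rationally connected general leaves.
\item Let $p:Y\to W$ be a surjective morphism of projective manifolds with connected fibers, inducing the foliation $\sG_Y$. Let $(Y,B)$ be a klt pair such that the restriction of $K_Y+B$ to a general fiber is $\bQ$-linearly equivalent to an effective divisor. Then $K_{\sG_Y}+B$ is pseudo-effective.
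\end{enumerate}
\end{thm}

\begin{lemma}\label{lem:max}
In the setting of \ref{say:model}, suppose that $\sG$ has maximal rank in one of the two senses of Theorem~\ref{thm:gamma}(3). Then $K_\sF\cdot H^{n-1}\ge K_\sG\cdot H^{n-1}$ for every ample divisor $H$ on $X$.
\end{lemma}

\begin{proof}
If $K_\sH$ were not pseudo-effective, Theorem~\ref{thm:cp}(1) would give an algebraically integrable subfoliation of $\sH$ with rationally connected general leaves. Its pullback strictly contains $\sG$. By \cite{GHS03}, the general leaves of this pullback are rationally connected if those of $\sG$ are. So $K_\sH$ is pseudo-effective.

The sheaf $\sH$ is a subbundle of $T_W$ over an open set $W'$ whose complement has codimension at least $2$. Over $p^{-1}(W')$, the differential of $p$ gives a map $\sF_Y/\sG_Y\to p^*\sH$ which is generically an isomorphism. Thus $K_{\sF_Y}-K_{\sG_Y}-p^*K_\sH$ is linearly equivalent to the sum of an effective divisor and a $\pi$-exceptional one. Now intersect with $(\pi^*H)^{n-1}$.
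\end{proof}

\section{The normal class along a general leaf}\label{sec:gamma}

In this section $X$, $\sF$ and $\sG$ are as in Theorem~\ref{thm:gamma}, and we use the notation of \ref{say:model}.

\begin{say}\label{say:E}
Let $\omega$ be a nonzero rational section of the line bundle $\det(N^*_{\sF_Y})\subset\Omega_Y^q$, and $D_Y$ its divisor. Then $D:=\pi_*D_Y\sim K_X-K_\sF$ is $\bQ$-Cartier. The $\pi$-exceptional $\bQ$-divisor
$$E:=D_Y-\pi^*D$$
does not depend on $\omega$.
\end{say}

\begin{lemma}\label{lem:coeff}
Let $P\subset Y$ be a prime divisor dominating $W$, and $e_P$ its coefficient in $E$. Then $e_P\ge0$, and $e_P=0$ if $\pi(P)\not\subset S$.
\end{lemma}

\begin{proof}
At a general point $y\in P$, the foliation $\sF_Y$ is regular and $P$ is transverse to the fiber of $p$. So there are analytic coordinates at $y$ in which $P=\{y_1=0\}$ and $\sF_Y$ is defined by $\beta=dy_2\wedge\dots\wedge dy_{q+1}$.

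Shrink $X$ around $\pi(y)$ so that $mD=\operatorname{div}(g)$ for some $m\ge1$. Let $X'$ be the normalization of $X$ in $\bC(X)(g^{1/m})$. The cover $X'\to X$ is \'etale in codimension $1$, so $X'$ is klt \cite[Proposition 5.20]{KM98}. The form $\omega'=g^{-1/m}\omega$ is regular on the smooth locus of $X'$.

Near a point over $y$, the corresponding cover of $Y$ has coordinates $z,y_2,\dots,y_n$ with $z^k=y_1$. There $\omega'$ is a unit multiple of $z^{ke_P}\beta$. Theorem~\ref{thm:gkkp} gives $e_P\ge0$.

If $\pi(y)\notin S$, then $\sF$ is defined near $\pi(y)$ by a submersion $f=(f_1,\dots,f_q)$, and $e_P$ is the order of $\pi^*(df_1\wedge\dots\wedge df_q)$ along $P$. The functions $f_i\circ\pi$ depend only on $y_2,\dots,y_{q+1}$. So this nonzero form is not divisible by $y_1$.
\end{proof}

\begin{say}\label{say:omega}
Choose a dense open set $W^\circ\subset W$ over which $p$ is smooth, $\sH$ is defined by a nowhere vanishing $q$-form $\theta$, and every component of $E$ is horizontal. From now on we take $\omega=p^*\theta$. Over $W^\circ$ we then have $D_Y=0$, and hence
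\begin{equation}\label{eq:E}
E=-\pi^*D\quad\text{on }p^{-1}(W^\circ).
\end{equation}
\end{say}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}(1)]
For general $w$, set $E_w=E_{|Y_w}$ and $\Gamma=\mu_*E_w$. By Lemma~\ref{lem:coeff}, $\Gamma$ is effective and its support is mapped into $S$. By \eqref{eq:E}, $E_w\sim_\bQ\mu^*\big((K_\sF-K_X)_{|\Lambda}\big)$. Since $\mu$ is birational, it follows that $\Gamma\sim_\bQ(K_\sF-K_X)_{|\Lambda}$. In particular $\Gamma$ is $\bQ$-Cartier, and $E_w=\mu^*\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}(3)]
Suppose that $\Gamma=0$. Write
$$K_Y+B_1=\pi^*K_X+A,$$
where $A$ and $B_1$ are effective and $\pi$-exceptional, and $(Y,B_1)$ is klt. Let $H$ and $H_W$ be ample divisors on $X$ and $W$.

The divisor $-\pi^*K_\sF$ is nef and big. So it is the sum of an ample $\bQ$-divisor and an arbitrarily small multiple of a fixed effective divisor. Hence there are a rational number $\delta>0$ and an effective
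$$B_2\sim_\bQ-\pi^*K_\sF-\delta\,p^*H_W$$
such that $(Y,B)$ is klt, where $B=B_1+B_2$.

As $\Gamma=0$, we have $(K_Y+B)_{|Y_w}\sim_\bQ A_{|Y_w}\ge0$. By Theorem~\ref{thm:cp}(2),
$$0\le(K_{\sG_Y}+B)\cdot(\pi^*H)^{n-1}=(K_\sG-K_\sF)\cdot H^{n-1}-\delta\,p^*H_W\cdot(\pi^*H)^{n-1}.$$
The first term on the right is at most $0$ by Lemma~\ref{lem:max}. Moreover $p^*H_W\cdot(\pi^*H)^{n-1}>0$, because $\dim W\ge q\ge1$. This is a contradiction.
\end{proof}

\section{Basic line bundles and tangent curves}\label{sec:basic}

Let $\sF$ be a foliation of codimension $q$ on a normal projective variety $X$, and set $U=X\setminus S$. The singularities of $X$ play no role in Theorem~\ref{thm:basic}.

\begin{defn}
A holomorphic map $h:Z\to X$ from a reduced analytic space is \emph{tangent} if $f\circ h$ is locally constant for every local first integral $f$ of $\sF_{|U}$.

A line bundle $\sL$ on $X$ is \emph{basic} if $\sL_{|U}$ is equipped with local holomorphic frames, called basic frames, whose transition functions are first integrals of $\sF$.
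\end{defn}

\begin{say}\label{say:bott}
We will use three standard facts.
\begin{enumerate}
\item Let $Z$ be a connected manifold. If $h$ is tangent on a nonempty open subset of $h^{-1}(U)$, then $h$ is tangent. Indeed, $h^{-1}(U)$ is connected, and tangency means that $h^*N^*_\sF\to\Omega_Z^1$ vanishes there.
\item If $h$ is tangent and $\sL$ is basic, the basic frames make $h^*\sL$ a flat line bundle on $h^{-1}(U)$. So $\sL$ has degree $0$ on every complete tangent curve in $U$.
\item (Bott's vanishing theorem, see \cite{BB70}.) Let $\sL$ be basic, with transition functions $t_{\alpha\beta}$, and let $\{\chi_\beta\}$ be a partition of unity. The forms $\sum_\beta\chi_\beta\,d\log t_{\alpha\beta}$ define a connection on $\sL_{|U}$ whose curvature $\Theta$ lies in the ideal generated by $N^*_\sF$. Thus, if $Z$ is a manifold and $h^*N^*_\sF\to\Omega^1_Z$ has rank less than $k$ on $h^{-1}(U)$, then $h^*\Theta^k=0$.
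\end{enumerate}
\end{say}

A tangent curve that meets $S$ may have nonzero degree, as the lines through a point of $\bP^n$ show. The next theorem excludes this in covering families when the leaves have room to move.

\begin{thm}\label{thm:basic}
Let $\sL$ be a basic line bundle on $X$, and $X'\subset X$ a closed subvariety with $\dim X'\ge q+2$ and $X'\cap S$ finite. Let $p:\cC^\circ\to W^\circ$ be a smooth projective family of connected curves over a smooth variety, and $e:\cC^\circ\to X'$ a dominant, generically finite morphism. Suppose that
\begin{enumerate}
\item $e$ is tangent on each fiber $C_w$ of $p$, and
\item $e^*\sL$ has a rational section $\sigma$ which has no zeros or poles on $e^{-1}(U)$, and is flat along the fibers of $p$.
\end{enumerate}
Then $e^*\sL\cdot C_w=0$.
\end{thm}

\begin{proof}
Suppose that $e^*\sL\cdot C_w\ne0$. We freely shrink $W^\circ$ and replace it with generically finite covers.

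\medskip\noindent\emph{Step 1. Compactifying the family.}
Let $V\subset X'$ be a general hypersurface section of large degree $m$. It is disjoint from $S$. It also contains no curve of degree at most $\deg e_*C_w$, because these curves form a bounded family and each imposes at least $m+1$ conditions. We may assume that $e^{-1}(V)$ is the union of disjoint sections $s_1,\dots,s_k$ of $p$.

By properness of the moduli stack of stable maps, we may assume that our family extends to a family of pointed stable maps
$$p:\cC\to W,\qquad e:\cC\to X',\qquad s_i:W\to\cC$$
over a projective manifold $W$. The fibers $C_w$ are connected nodal curves, and $\cC$ is normal. By continuity, $e$ is tangent on every fiber.

The maps $x_i=e\circ s_i$ take values in $V\subset U$. Set $\sL_i=x_i^*\sL$, and consider the rational sections
$$\sigma_i=\frac{\sigma}{p^*s_i^*\sigma}\ \text{ of }\ e^*\sL\otimes p^*\sL_i^{-1},
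\qquad
g_{ij}=\frac{s_j^*\sigma}{s_i^*\sigma}\ \text{ of }\ \sL_j\otimes\sL_i^{-1}.$$
They satisfy $\sigma_i=\sigma_j\cdot p^*g_{ij}$. After blowing up $W$, the zeros and poles of each $g_{ij}$ are disjoint. In basic frames, $g_{ij}$ is then locally a holomorphic map to $\bP^1$.

Let $\Omega_i\subset e^{-1}(U)$ be the Zariski open set where $\sigma_i$ has no zeros or poles. We claim that
\begin{equation}\label{eq:cover}
e^{-1}(U)=\Omega_1\cup\dots\cup\Omega_k.
\end{equation}

Let $K$ be a connected component of $C_w\cap e^{-1}(U)$. We first show that $K$ contains some $s_i(w)$. As $C_w$ is connected and $e$ is not constant on it, $K$ contains all but finitely many points of a noncontracted component of $C_w$. So $K$ meets $e^{-1}(V)$. Let $\cC\to\overline{\cC}\to W\times X'$ be the Stein factorization. The pullback of $V$ to $\overline{\cC}$ is a Cartier divisor which is finite over $W$. Each of its components therefore dominates $W$, and is the image of some $s_i$. The fibers of $\cC\to\overline{\cC}$ are connected, so $s_i(w)\in K$ for some $i$.

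Every $c\in K$ has a neighborhood in $\cC$ on which the fibers of $p$ are connected. There, in a basic frame, $\sigma$ is a meromorphic function which is constant on general fibers. By restricting to a local section of $p$, we see that it is the pullback of a meromorphic function on $W$. So near $c$ the divisor of $\sigma$ is the pullback of a germ of divisor at $w$. This germ is locally constant in $c$, hence constant on $K$. At $s_i(w)$ it is the divisor of $s_i^*\sigma$. Thus $K\subset\Omega_i$, which proves \eqref{eq:cover}.

\medskip\noindent\emph{Step 2. The most degenerate fibers.}
For $w\in W$, set
$$J(w)=\big\{(i,j)\ \big|\ g_{ij}\text{ has a zero or a pole at }w\big\}.$$
Choose $w_0$ with $J(w_0)$ maximal for inclusion. The set
$$P=\{w\mid J(w)\supset J(w_0)\}=\{w\mid J(w)=J(w_0)\}$$
is Zariski closed. Over $P$, the sets $\Omega_i$ and $\Omega_j$ are disjoint if $(i,j)\in J(w_0)$, and coincide otherwise. Together with \eqref{eq:cover}, this gives:
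\begin{equation}\label{eq:onechart}
\text{every connected subset of $p^{-1}(P)\cap e^{-1}(U)$ lies in a single $\Omega_i$.}
\end{equation}

Set $Z=e(p^{-1}(P))$. We claim that through every point of $Z\cap U$ there is a tangent analytic germ of dimension at least $2$ contained in $Z$.

Let $c\in p^{-1}(P)$ with $x=e(c)\in U$. Let $N$ be a neighborhood of $x$ in $X'$, and $f:N\to\bC^q$ the restriction of a submersion defining $\sF$. Choose a holomorphic disc $\gamma:\Delta\to e^{-1}(N)$ with $\gamma(0)=c$. We require that, for $t\ne0$, the point $\gamma(t)$ lies in $\cC^\circ$, that $e$ is an immersion there, and that $f\circ e$ has locally constant rank there. Let $\cT$ be a resolution of the irreducible component of
$$\big\{(c',t)\in e^{-1}(N)\times\Delta\ \big|\ f(e(c'))=f(e(\gamma(t)))\big\}$$
which contains the graph of $\gamma$. Then $\dim\cT\ge\dim X'-q+1\ge3$, and the map $(e,t):\cT\to N\times\Delta$ is proper and generically finite onto its image.

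Let $\cT_0$ be the connected component of $\{t=0\}$ through a point over $(c,0)$. In the Stein factorization of $(e,t)$, the image of $\cT_0$ is a connected component of a hypersurface. So $e(\cT_0)$ is an analytic set of pure dimension $\dim\cT-1\ge2$. It passes through $x$ and lies in a fiber of $f$. It remains to show that $\cT_0$ is mapped into $p^{-1}(P)$.

Near $\gamma(t)$, for $t\ne0$, the level sets of $f\circ e$ are open subsets of manifolds $p^{-1}(B)$, where $B\subset W^\circ$ is a small connected submanifold. By \ref{say:bott}(1), $e$ is tangent on all of $p^{-1}(B)$. In particular each $x_i$ is tangent on $B$. Let $\nabla$ be the flat connection of $e^*\sL$ on $p^{-1}(B)\cap e^{-1}(U)$. The closed form $\nabla\sigma/\sigma$ vanishes on the fibers of $p$, which are connected. So it is pulled back from $B$, and its pullbacks by $s_i$ and $s_j$ agree. This says that $g_{ij}$ is flat on $B$.

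On a nonempty open subset of $\cT$ we have therefore
$$(x_i\circ p)^*\alpha\wedge dt=0\qquad\text{and}\qquad d(g_{ij}\circ p)\wedge dt=0,$$
for every local section $\alpha$ of $N^*_\sF$, with $g_{ij}$ written in basic frames. The first identity holds on all of $\cT$ by analytic continuation. It makes the second independent of the basic frames, so the second holds on all of $\cT$ as well. Hence the $\bP^1$-valued maps $g_{ij}\circ p$ are locally constant on $\{t=0\}$. Thus $J$ is constant on the connected set $\cT_0$, and the claim follows.

\medskip\noindent\emph{Step 3. A family of curves in $Z$.}
Some component of $C_{w_0}$ has nonzero $\sL$-degree. Its image is a tangent curve $\ell\subset Z$ with $\sL\cdot\ell\ne0$. Let $M$ be an irreducible component of $Z$ containing $\ell$. Applying Step 2 at a general point of $M$, we get $\dim M\ge2$ and
\begin{equation}\label{eq:rank}
\operatorname{rank}\big({N^*_\sF}_{|M}\to\Omega^1_M\big)\le\dim M-2.
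\end{equation}

The variety $M$ is covered by images of noncontracted components of fibers over $P$. Choose a family of such components dominating $M$. Make its general member irreducible by a finite base change, cut the base by general hyperplanes, and resolve it. We obtain a projective manifold $T\to P$ of dimension $\dim M-1\ge1$, and an irreducible component $\cV$ of $\cC\times_WT$ which surjects onto $M$ and has irreducible general fiber over $T$.

Let $Q$ be the Stein factorization of the map from the normalization of $\cV$ to $T\times M$, with projections
$$\rho:Q\to T\qquad\text{and}\qquad h:Q\to M.$$
Then $Q$ is normal and $h$ is generically finite. The fibers of $\rho$ have dimension $1$, and $h$ is finite and tangent on each of them. In particular, $h^{-1}(S)$ is finite over $T$.

By \eqref{eq:onechart}, some $\sigma_i$ has no zeros or poles on the part of $\cV$ lying over $U$. Denote by $\sL_T$ the pullback of $\sL_i$ to $T$. We obtain
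\begin{equation}\label{eq:Q}
h^*\sL\simeq\rho^*\sL_T\otimes\sO_Q(G),
\end{equation}
where $G$ is a Cartier divisor supported on $h^{-1}(S)$. It need not be effective. All its components dominate $T$.

We claim that $G\ne0$. Suppose otherwise, and let $\tilde\ell\subset Q$ be an irreducible curve mapping onto $\ell$. Since $\sL\cdot\ell\ne0$, \eqref{eq:Q} shows that $B=\rho(\tilde\ell)$ is a curve with $\sL_T\cdot B\ne0$. Let $\Sigma$ be a component of $\rho^{-1}(B)$ containing $\tilde\ell$. It is a surface, because $T$ is smooth and $\rho$ is equidimensional.

Local first integrals are constant along the fibers of $\Sigma\to B$ and along the multisection $\tilde\ell$. So $h$ is tangent on $\Sigma$, by \ref{say:bott}(1) applied to a resolution. Now $\Sigma\cap h^{-1}(V)$ contains a complete curve which dominates $B$ and is mapped into $U$. By \ref{say:bott}(2), $h^*\sL$ has degree $0$ on this curve. Hence $\sL_T\cdot B=0$, a contradiction.

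\medskip\noindent\emph{Step 4. Positivity on $T$.}
Let $d$ be the degree of $G$ on a general fiber of $\rho$. The bundle $h^*\sL$ is trivial on the support of $G$. Intersecting \eqref{eq:Q} with $G$ and pushing forward gives
\begin{equation}\label{eq:push}
d\,c_1(\sL_T)\equiv-\rho_*(G^2).
\end{equation}
We show that this class is nef and big.

Let $B\subset T$ be a curve. Then $\rho^*[B]$ is an effective $2$-cycle. On each of its components $\Sigma$, the divisor $h^*V$ is nef, numerically nonzero and disjoint from $G$. The Hodge index theorem gives $G^2\cdot\Sigma\le0$. So the class \eqref{eq:push} is nef.

For bigness, let $\tilde Q\to Q$ be a resolution, and keep the letters $h$, $\rho$ and $G$ for the induced maps and the pullback of $G$. Let $G_1,\dots,G_s$ be the prime divisors of $\tilde Q$ contained in $h^{-1}(S)$, and write $G=\sum c_jG_j$. By Step 3, we may assume that $c_1\ne0$ and that $G_1$ dominates $T$.

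Since $h^*V$ is big, we can write
$$h^*V\sim_\bQ A+G'+G'',\qquad G'=\sum n_jG_j,$$
where $A$ is ample, $G'$ and $G''$ are effective, and $G''$ contains no $G_j$. As $h^*V$ is trivial on $G_j$, we have
$$-G'\cdot G_j\equiv A\cdot G_j+G''\cdot G_j.$$
This forces $n_j>0$ for all $j$. We now use the identity from the proof of Zariski's lemma:
$$-G^2=\sum_j\frac{c_j^2}{n_j}\,(-G'\cdot G_j)+\sum_{j<l}n_jn_l\Big(\frac{c_j}{n_j}-\frac{c_l}{n_l}\Big)^2G_j\cdot G_l.$$
It shows that $-G^2$ is numerically the sum of $\frac{c_1^2}{n_1}A\cdot G_1$ and an effective cycle. The map $G_1\to T$ is generically finite and surjective, so $\rho_*(A\cdot G_1)$ is big. Hence the class \eqref{eq:push} is big.

Therefore $c_1(\sL_T)^{\dim T}\ne0$. Since $G$ is disjoint from $h^{-1}(V)$, \eqref{eq:Q} yields
$$h^*c_1(\sL)^{\dim T}\cdot h^*V=\deg(h^*V/T)\cdot c_1(\sL_T)^{\dim T}\ne0.$$
On the other hand, $h^*V$ is a compact cycle in $h^{-1}(U)$, and $\dim T=\dim M-1$. By \eqref{eq:rank} and \ref{say:bott}(3), the left-hand side is zero. This contradiction completes the proof.
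\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}(2)]
Suppose that $\Gamma\ne0$. By assertion (1), $\dim S\ge a-1$. This settles the case $a=r$. So assume that $a<r$ and $\dim S=a-1$.

Let $H$ be very ample on $X$, and let $X'$ be the intersection of $a-1$ general members of $|H|$. Then $X'\cap S$ is finite, and
$$\dim X'=q+(r-a)+1\ge q+2.$$
We use the notation of \ref{say:model} and \ref{say:omega}. By Bertini's theorem, after shrinking $W^\circ$,
$$\cC^\circ=\pi^{-1}(X')\cap p^{-1}(W^\circ)\to W^\circ$$
is a smooth projective family of connected tangent curves, and $\cC^\circ\to X'$ is birational.

Choose $m\ge1$ with $mD$ Cartier, and set $\sL=\sO_X(-mD)$. On $U$ this is $\det(N_\sF)^{\otimes m}$. It is basic, with frames $(df_1\wedge\dots\wedge df_q)^{\otimes-m}$ attached to the submersions $f$ defining $\sF$.

By \eqref{eq:E}, the rational section $\sigma=\omega^{\otimes-m}$ of $\pi^*\sL$ has divisor $mE$ over $W^\circ$. By Lemma~\ref{lem:coeff}, it has no zeros or poles there on $\pi^{-1}(U)$. Locally on $W^\circ$, write $\theta=u\,d\varphi_1\wedge\dots\wedge d\varphi_q$, where $\varphi$ defines $\sH$. At a general point, $\omega$ is the product of $df_1\wedge\dots\wedge df_q$, the function $u\circ p$, and a Jacobian which is a first integral of $\sF$. So $\sigma$ is flat along the fibers of $p$.

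Theorem~\ref{thm:basic} now gives $0=\pi^*\sL\cdot C_w=m\,\Gamma\cdot(H_{|\Lambda})^{a-1}$. This is impossible, as $\Gamma$ is effective and nonzero.
\end{proof}

We used the inequality $\dim S<a$ to find a subvariety which meets $S$ in finitely many points and is still covered by algebraic tangent curves. When $\dim S\ge a$, limits of these curves may have components inside $S$, where $\sL$ has no basic frames. This is why the argument does not reach $r-1$ in general.

\section{Proofs of the main results and examples}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $H$ ample we have $K_\sF\cdot H^{n-1}<0$. So the canonical class of the foliation induced on a resolution is not pseudo-effective, and $r^a\ge r^{rc}\ge1$ by Theorem~\ref{thm:cp}(1). Apply assertions (3) and (2) of Theorem~\ref{thm:gamma} to an algebraically integrable subfoliation of rank $r^a$.
\end{proof}

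\begin{proof}[Proof of Corollary~\ref{cor:main}]
Everything follows from Theorem~\ref{thm:main}, except for the statement on the index. For that, we use the inequality $r^a\ge i_\sF$ for $\bQ$-Fano foliations on $\bQ$-factorial normal projective varieties \cite{Liu22}, proved in the smooth case in \cite{AD19}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mrc}]
Take $\sG$ of rank $r^{rc}$ with rationally connected general leaves. By Theorem~\ref{thm:gamma}, $\pi^*(K_X-K_\sF)$ restricts on a general fiber of $p$ to the negative of a nonzero effective class. So $K_X-K_\sF$ is not pseudo-effective.

Since $\Gamma\ne0$, there is a component $P$ of $E$ dominating $W$ such that $\pi(P\cap Y_w)$ has dimension $r^{rc}-1$ for general $w$. We have $\pi(P)\subset S$ by Lemma~\ref{lem:coeff}.

A very general fiber of the maximal rationally connected fibration $Y\dashrightarrow R$ contains every rational curve that meets it. So this fibration factors through $W$, and $P$ dominates $R$. The fibers of $\pi$ are rationally chain connected by \cite{HM07}. Hence $P\dashrightarrow R$ descends to a dominant map $\pi(P)\dashrightarrow R$. Its general fibers contain the sets $\pi(P\cap Y_w)$, and the inequality follows.
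\end{proof}

\begin{exmp}[Sharpness]
For $r\ge2$, pull back the foliation of a general diagonal vector field on $\bP^{q+1}$ by a linear projection $\bP^{r+q}\dashrightarrow\bP^{q+1}$. The resulting del Pezzo foliation has $r^a=r-1$. Its singular locus is the union of the $q+2$ linear spaces of dimension $r-1$ lying over the zeros of the vector field.

The support of $\Gamma$ is mapped onto the center of the projection, which has dimension only $r-2$. So the components of $S$ detected by Theorem~\ref{thm:basic} need not be swept out by $\Gamma$.
\end{exmp}

\begin{exmp}[The klt hypothesis is needed]\label{ex:lc}
Let $A_1$ and $A_2$ be abelian varieties of dimensions $r-1\ge1$ and $q\ge1$. Let $X$ be the normal projective cone over $A_1\times A_2$ for some polarization, with divisor at infinity $H$. Then $X$ is log canonical and $-K_X\sim H$.

The foliation given by $X\dashrightarrow A_2$ has trivial conormal bundle away from the vertex, so $-K_\sF\sim H$ is ample. It is algebraically integrable of rank $r$, and $S$ is the vertex.
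\end{exmp}

\begin{exmp}[Equality in Corollary~\ref{cor:mrc}]
Let $\sM$ be an ample line bundle on a non-uniruled projective manifold $B$, and let $r\ge2$. Consider
$$\tau:X=\bP_B\big(\sM^{\otimes2}\oplus\sM\oplus\sO_B^{\oplus r}\big)\to B,$$
with fiber coordinates $x,y,z,w_1,\dots,w_{r-1}$. The twisted vector fields $x\partial_y+2y\partial_z$ and $\partial_{w_i}$ define an involutive subsheaf
$$\sF=\tau^*\sM\oplus\sO_X(1)^{\oplus(r-1)}\subset T_{X/B}.$$
It fails to be a subbundle exactly along $S=\{x=y=0\}\simeq B\times\bP^{r-1}$. This set has codimension $2$, so $\sF$ is saturated.

The determinant $\tau^*\sM\otimes\sO_X(r-1)$ is ample, and the general leaves are the quadric cones $y^2-xz=cx^2$ in the fibers of $\tau$. Thus $r^{rc}=r$ and $\dim S=r-1+\dim B$.
\end{exmp}

\end{document}
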